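\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Stress concentration at finite stiffness]{Asymptotics of the stress concentration in elastic composites, uniformly in the stiffness of the inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu obtained asymptotic formulas for the displacement gradient between two rigid inclusions whose distance $\eps$ tends to zero. We prove asymptotic formulas that are uniform in $\eps$ and in the shear moduli $\mu_1,\mu_2$ of the inclusions, which may be large or infinite. They hold in every dimension $d\ge2$, for $C^{2,\gamma}$ inclusions with nondegenerate contact, and without any symmetry. The gradient concentrates on the scale $\ell=\sqrt\eps+1/\mu_1+1/\mu_2$. Its profile satisfies a nonlocal equation, which we solve in closed form in the plane. The optimal concentration rates are $\ell^{-1}$ for $d=2$, $(\ell^2|\log\ell|)^{-1}$ for $d=3$, and $\ell^{-2}$ for $d\ge4$. For generic boundary data, the rigid model gives the correct leading term if and only if $1/\mu_1+1/\mu_2=o(\sqrt\eps)$.
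\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the displacement gradient in an elastic composite in which two stiff inclusions almost touch. There are two small quantities: the distance $\eps$ between the inclusions, and their compliance $\eta=1/\mu_1+1/\mu_2$, where $\mu_1,\mu_2$ are their shear moduli. Most of the literature either fixes $\eta>0$ or sets $\eta=0$, and the two choices lead to opposite conclusions.

For fixed $\eta>0$, the computations of Babu\v{s}ka et al.\ \cite{BASL} indicated that the gradient stays bounded as $\eps\to0$. This was proved by Li and Vogelius \cite{LV} for scalar equations and by Li and Nirenberg \cite{LN} for systems. Li and Vogelius asked how the bound depends on the contrast. For the conductivity equation and two disks, answers were given by Ammari et al.\ \cite{AKLLL} and by Dong and Li \cite{DL}, and Lim and Yu \cite{LY} expressed the singular part through the Lerch transcendent. See \cite{DY} for a survey.

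For rigid inclusions, $\eta=0$, the gradient blows up. Bao, Li and Li \cite{BLL1,BLL2} proved upper bounds of order $\eps^{-1/2}$, $(\eps|\log\eps|)^{-1}$ and $\eps^{-1}$ for $d=2$, $d=3$ and $d\ge4$. Kang and Yu \cite{KY} identified the singular part in the plane. Li and Xu \cite{LX} found asymptotic formulas for $d=2,3$, whose coefficients are blow-up factors computed from the touching configuration. For $2$-convex inclusions they require symmetric domains and data. Miao and Zhao \cite{MZ} and Zhao and Hao \cite{ZH} weakened the symmetry assumptions and treated all dimensions, and higher derivatives were studied in \cite{DLTZ}.

The passage between the two regimes was recently taken up by Li and Zhang \cite{LZ}, whose work is the closest to ours. For two equal disks of the same material they proved that $|\nabla u|\le C(\sqrt\eps+\eta+|x_1|)^{-1}$ in the gap, and that the rigid solution is a good approximation when $\eta=o(\sqrt\eps)$. In dimension three they showed that the leading term of the rigid midpoint gradient persists when $\eta=o(\eps^{3/2})$. Their three-dimensional bound diverges as $\eps\to0$ at fixed $\eta$. To our knowledge, no asymptotic formula for the Lam\'e system was known for $\eta\gtrsim\sqrt\eps$, even for disks, and the optimal rate was not known for $d\ge3$.

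We extend the formulas of Li and Xu for $2$-convex inclusions to all small $(\eps,\eta)$, with no relation between the two parameters. The inclusions may differ in shape and material, and the boundary data are arbitrary. With $\ell=\sqrt\eps+\eta$, the formulas show that the maximal strain in the matrix has, for generic data, the exact order
\begin{equation}\label{rate}
\varrho_d(\ell)=\begin{cases}\ell^{-1},&d=2,\\ (\ell^2|\log\ell|)^{-1},&d=3,\\ \ell^{-2},&d\ge4.\end{cases}
\end{equation}
Thus in dimension three it saturates at the level $\eta^{-2}/|\log\eta|$. The planar bound of \cite{LZ} extends to general shapes, and the condition $\eta=o(\eps^{3/2})$ is replaced by $\eta=o(\eps^{1/2})$, which is also necessary. We keep the Poisson ratios of the inclusions fixed, whereas \cite{LZ} lets them vary, and we do not treat the $m$-convex inclusions of \cite{LX} with $m\ge3$.

The proof reduces the problem to a layer of springs between two elastic half-spaces. As a formal model this is classical: see Batchelor and O'Brien \cite{BO} for conduction, and Dvorkin, Nur and Yin \cite{DNY} for cemented grains. Our task is to justify it pointwise, and uniformly up to contact, where the reduced equation degenerates.

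Section \ref{s2} contains the formulation, the profiles and three preliminary results. The blow-up factors and the main theorems are stated in Section \ref{s3}. Section \ref{s4} proves the local expansion, and Section \ref{s5} determines its coefficients. Section \ref{s6} derives the optimal rates and the range of validity of the rigid model. An estimate for the Dirichlet problem in the gap is proved in the Appendix.

\section{Problem formulation, decomposition and preliminary results}\label{s2}

\subsection{Problem formulation}
Let $d\ge2$, $n=d-1$, $x=(x',x_d)$, $B'_r=\{|x'|<r\}$ and $\mathcal C_r=B'_r\times(-r,r)$. Fix $0<\gamma<1$ and bounded domains $D,D_1^*,D_2^*$ with $C^{2,\gamma}$ boundaries. The closures of $D_1^*$ and $D_2^*$ lie in $D$ and meet only at the origin, and $\Omega^*=D\setminus\overline{D_1^*\cup D_2^*}$ is connected. Inside $\mathcal C_{5R}$ we assume that
\[
D_1^*=\{x_d>h_1(x')\},\qquad D_2^*=\{x_d<h_2(x')\},\qquad h_j(0')=0,\quad\nabla h_j(0')=0,
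\]
and that $Q(x')=\frac12\nabla^2(h_1-h_2)(0')x'\cdot x'$ is positive definite. The radius $R$ is fixed and small, depending only on the geometry and the matrix material. Let $\kappa=(\det Q)^{1/n}$, so that $Q=\kappa x_1^2$ if $d=2$. For $\eps>0$ put
\[
D_1=D_1^*+\eps e_d,\qquad D_2=D_2^*,\qquad \Omega=D\setminus\overline{D_1\cup D_2},
\]
\[
\delta^*=h_1-h_2,\qquad\delta=\eps+\delta^*,\qquad\delta_0=\eps+Q,
\]
and $\Omega_r=\{|x'|<r,\ h_2<x_d<\eps+h_1\}$.

The matrix has Lam\'e constants $(\lambda,\mu)$ with $\mu>0$ and $d\lambda+2\mu>0$, and tensor $\C^0E=\lambda(\operatorname{tr}E)I+\mu(E+E^T)$. We write $e(u)=\frac12(\nabla u+\nabla u^T)$, $\cL u=\nabla\cdot(\C^0e(u))$ and $\partial_\nu u=(\C^0e(u))\vec n$. Here $\vec n$ is the outer normal of the inclusion, and the trace is taken from the matrix. The space of rigid displacements is denoted by $\Psi$.

The inclusion $D_j$ has constants $(\lambda_j,\mu_j)$ satisfying the same inequalities. Its Poisson ratio $\nu_j=\lambda_j/(2\lambda_j+2\mu_j)<1/2$ is fixed. Its tensor is therefore $\eta_j^{-1}\widehat\C^j$, where $\eta_j=1/\mu_j$ and $\widehat\C^j$ is a fixed tensor of shear modulus one. Given $\varphi$ with $\|\varphi\|_{C^{1,\gamma}(\partial D)}\le1$, let $u$ minimize
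\begin{equation}\label{energy}
\int_\Omega(\C^0e(u),e(u))+\sum_{j=1}^2\frac1{\eta_j}\int_{D_j}(\widehat\C^je(u),e(u))
\end{equation}
over $u\in H^1(D;\R^d)$ with $u=\varphi$ on $\partial D$. We allow $\eta_j=0$, in which case the $j$th term is replaced by the constraint $e(u)=0$ in $D_j$. The problem of \cite{LX} is $\eta_1=\eta_2=0$. Set
\[
\eta=\eta_1+\eta_2,\qquad\ell=\sqrt\eps+\eta,\qquad\rho(x)=\ell+|x|.
\]
In the gap, $\rho(x)$ is comparable to $\rho(x')=\ell+|x'|$. We fix any $\sigma\in(0,\gamma)$ and put
\[
\beta=\gamma-\sigma,\qquad\alpha=\min\{\gamma,1-\gamma\},\qquad k=\begin{cases}1,&d=2,\\2,&d\ge3.\end{cases}
\]
Constants $C,c$, and those implied by $O(\cdot)$, may depend on $\sigma$, the fixed domains, $\lambda,\mu,\nu_1,\nu_2$, but not on $\eps,\eta_1,\eta_2$. We always assume that $\ell$ is smaller than such a constant.

By standard regularity theory, $u\in C^{1,\alpha}(\overline\Omega)$ for each $\eps>0$. Moreover,
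\begin{equation}\label{basic}
\cL u=0\ \text{ in }\Omega,\qquad\int_{\partial D_j}\partial_\nu u\cdot\psi=0\quad(\psi\in\Psi),\qquad\|u\|_{H^1(D)}\le C.
\end{equation}
The last bound follows from Korn's inequality and a competitor supported near $\partial D$.

\subsection{Main difficulties and decomposition}
By \eqref{basic} there is a unique $v_j$, orthogonal to $\Psi$ in $L^2(D_j)$, with
\[
\nabla\cdot(\widehat\C^je(v_j))=0\ \text{ in }D_j,\qquad(\widehat\C^je(v_j))\vec n=\partial_\nu u\ \text{ on }\partial D_j.
\]
Then
\begin{equation}\label{dec}
u=\psi_j+\eta_jv_j\ \text{ in }D_j,\qquad\psi_j\in\Psi,\quad|\psi_j|\le C.
\end{equation}
Let $a=\psi_1(0)-\psi_2(0)$. If $d=2$, define $\omega$ by $\psi_1-\psi_2=a+\omega(-x_2,x_1)$. Our main unknown is the mean of $\partial_du$ across the gap,
\begin{equation}\label{defq}
q(x')=\frac{u(x',\eps+h_1(x'))-u(x',h_2(x'))}{\delta(x')}.
\end{equation}
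For rigid inclusions $q$ is determined by finitely many constants. When $\eta\gtrsim\sqrt\eps$, the terms $\eta_jv_j$ enter \eqref{defq} at leading order, and they depend nonlocally on $q$ through the traction. They cannot simply be estimated and then divided by $\delta$, because $\eps$ may be arbitrarily small compared with $\eta$. We therefore keep their principal part in the equation for $q$.

\subsection{Construction of the auxiliary functions}
Let $A=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu)$, so that $(\C^0(q\otimes e_d))e_d=Aq$.

Give the half-space $\{x_d>0\}$ the tensor $\widehat\C^1$, and $\{x_d<0\}$ the tensor $\widehat\C^2$. In the $j$th half-space, a boundary traction $t$ produces the displacement
\[
V_j[t](x)=\int_{\R^n}K_j(x'-y',x_d)\,t(y')\,dy',
\]
where $K_j$ is the Flamant or Boussinesq--Cerruti kernel. It is smooth up to the boundary away from the origin. For $d\ge3$ it is homogeneous of degree $2-d$. For $d=2$ it is a constant matrix times $\log|x|$ plus a function of degree zero, and we subtract $K_j(-y',0)$ in the integral so that $V_j[t](0)=0$. Let $N_jt$ be the trace of $V_j[t]$. With $\hat t(\xi)=\int e^{-ix'\cdot\xi}t\,dx'$ and $\theta=\xi/|\xi|$, the symbol of $N_j$ is
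\begin{equation}\label{symbol}
N_j(\xi)=\frac1{|\xi|}\begin{pmatrix}I_n-\nu_j\theta\theta^T&-(-1)^ji(\frac12-\nu_j)\theta\\[2pt](-1)^ji(\frac12-\nu_j)\theta^T&1-\nu_j\end{pmatrix}.
\end{equation}
For $d=2$ this is understood modulo constants. The matrix $|\xi|N_j(\xi)$ is Hermitian, and its eigenvalues are among $1,\frac12,\frac32-2\nu_j$, so it is positive definite. The reduced operator is
\[
\cP q=\delta_0q+NAq,\qquad N=\eta_1N_1+\eta_2N_2.
\]

For $d\ge3$, the profile is the continuous matrix function $\cG$ determined by
\begin{equation}\label{defG}
\delta_0\cG+NA\cG=I\ \text{ in }\R^n,\qquad\cG=O(|x'|^{-2})\ \text{ at infinity}.
\end{equation}
By scaling, $\ell^2\cG(\ell\,\cdot)$ depends on $(\eps,\eta_1,\eta_2)$ only through the ratios $\sqrt\eps:\eta_1:\eta_2$.

For $d=2$, the profile is explicit. Let $B=(\eta_1N_1(1)+\eta_2N_2(1))A$ and $p_0=\sqrt{\eps/\kappa}$. For $p>p_0$ define the matrix
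\begin{equation}\label{defm}
\mathsf m(p)=\exp\Big(-B\int_p^\infty\frac{dt}{\kappa t^2-\eps}\Big)=\Big(\frac{p-p_0}{p+p_0}\Big)^{B/(2\sqrt{\kappa\eps})}.
\end{equation}
For a complex vector $Z=(Z_1,Z_2)^T$ set
\begin{equation}\label{defH}
H(x_1)=\frac1\pi\int_{p_0}^\infty\frac{\mathsf m(p)\,dp}{(p-ix_1)^2},\qquad q_Z(x_1)=\Re\big(H(x_1)Z\big).
\end{equation}

\subsection{Asymptotic expressions in the narrow region}
For a function $f$ on a subset of $\R^d$ or $\R^n$, let
\[
|f|_s=\sup\rho^{-s}|f|,\qquad\|f\|_s=|f|_s+\sup_{0<|x-y|\le\rho(x)/2}\rho(x)^{\alpha-s}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
We write $f=\cO(M\rho^s)$ if $\|f\|_s\le CM$. These bounds can be multiplied, like the pointwise bounds $O(\cdot)$. Let $X_s$ be the space of $f:\R^n\to\R^d$ with $\|f\|_s<\infty$.

The first result concerns the Dirichlet problem in the gap. It also applies when $\eps=\ell=0$, with the origin removed.

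\begin{theorem}\label{gap}
Let $s\in\{-1,-2\}$. Given $f_1,f_2$ on $B'_{4R}$, put $q=(f_1-f_2)/\delta$ and $\bar w=f_2+(x_d-h_2)q$. Assume that $q=\cO(M\rho^s)$ and $\nabla f_j=\cO(M\rho^{s+1})$.

(i) We have $\|\cL\bar w\|_{H^{-1}(\Omega_{3R})}\le CM$.

(ii) Suppose that $\cL w=0$ in $\Omega_{3R}$, that $w-\bar w\in H^1(\Omega_{3R})$ vanishes on the top and bottom, and that $\|\nabla w\|_{L^2(\Omega_{3R}\setminus\Omega_{2R})}\le CM$. Then in $\Omega_{2R}$,
\[
|\nabla w-q\otimes e_d|\le CM\rho^{s+1},\qquad\nabla w-q\otimes e_d=\cO(M\rho^{s+\gamma}).
\]
\end{theorem}

The second gives the uniform stability of the reduced equation.

\begin{prop}\label{model}
Let $s\in(-k,1-k)$, $q\in X_s$ and $M=\|f\|_{s+2}+\|\nabla f\|_{s+1}+\|g\|_s$.

(i) Let $d\ge3$. If $\cP q=f+\delta_0g$, then $\|q\|_s\le CM$. Problem \eqref{defG} has a unique solution, and
\begin{equation}\label{Gest}
\cG=\cO(\rho^{-2}),\qquad\delta_0\cG=I+\cO\big(\eta\ell^{-1/2}\rho^{-1/2}\big).
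\end{equation}

(ii) Let $d=2$. Then $|H|+\rho|H'|\le C/\rho$, and
\begin{equation}\label{Hest}
H(x_1)=\frac{iI}{\pi x_1}+O\Big(\frac{\ell^\sigma}{|x_1|^{1+\sigma}}\Big),\qquad\int_{-r}^rH=I+O\Big(\frac{\ell^\sigma}{r^\sigma}\Big),\qquad(\cP q_Z)'=-\frac\kappa\pi\Im Z.
\end{equation}
If $\cP q=\mathrm{const}+\omega x_1e_2+f+\delta_0g$, then $\|q-q_Z\|_s\le CM$ for some $Z$ with $\Im Z=-\pi\omega e_2/\kappa$.
\end{prop}

Together they lead to the local expansion of $u$. Fix $\chi\in C_c^\infty(B'_{2R})$ with $\chi=1$ on $B'_R$.

\begin{prop}\label{local}
Let $u$ minimize \eqref{energy}, and let $q$ be given by \eqref{defq}. Then $\nabla u=\cO(\rho^{-k})$ in $\Omega$, and
\[
\chi q-q_0=\cO(\rho^{\sigma-k})\ \text{ in }\R^n,\qquad\nabla u=q_0\otimes e_d+\cO(\rho^{\sigma-k})\ \text{ in }\Omega_R.
\]
Here $q_0=\cG a$ if $d\ge3$. If $d=2$, then $q_0=q_Z$ for some $Z$ with $|Z|\le C$ and $\Im Z=-\pi\omega e_2/\kappa$.
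\end{prop}

\section{Main results}\label{s3}

\subsection{The blow-up factors}
As in \cite{LX,ZH}, the coefficients come from touching rigid inclusions. Let $u^*$ minimize $\int_{\Omega^*}(\C^0e(v),e(v))$ over
\[
\mathcal A^*=\{v\in H^1(D;\R^d):\ e(v)=0\text{ in }D_1^*\cup D_2^*,\ v=\varphi\text{ on }\partial D\}.
\]
Write $u^*=\psi_j^*\in\Psi$ in $D_j^*$, and $a^*=\psi_1^*(0)-\psi_2^*(0)$. If $d=2,3$, finite energy forces $a^*=0$, but the inclusions can still rotate relative to each other. In these dimensions let
\begin{equation}\label{defb}
b^*=\lim_{r\to0}\int_{\partial D_1^*\setminus\Gamma_{1,r}}\partial_\nu u^*,\qquad\Gamma_{j,r}=\{x_d=h_j(x'),\ |x'|<r\}.
\end{equation}
The limit exists, as shown in Section \ref{s5}. If $d=2$, write $\psi_1^*-\psi_2^*=\omega^*(-x_2,x_1)$ and set
\[
Z^*=A^{-1}b^*-\frac{i\pi\omega^*}\kappa e_2.
\]
The \emph{blow-up factor} is $Z^*$ for $d=2$, $b^*$ for $d=3$, and $a^*$ for $d\ge4$. It is linear in $\varphi$, and it depends neither on $\eps$ nor on the materials of the inclusions.

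\begin{prop}\label{amp}
The coefficients in Proposition \ref{local} satisfy
\begin{align*}
Z&=Z^*+O(\ell^\sigma)&&\text{if }d=2,\\
a&=\frac{\kappa}{2\pi|\log\ell|}A^{-1}b^*+O(|\log\ell|^{-2})&&\text{if }d=3,\\
a&=a^*+O(\ell^\sigma)&&\text{if }d\ge4.
\end{align*}
\end{prop}

\subsection{The asymptotic formulas}
In the next two theorems, $u$ minimizes \eqref{energy} and $\sigma\in(0,\gamma)$. The only condition on $\eps>0$ and $\eta_1,\eta_2\ge0$ is that $\ell=\sqrt\eps+\eta_1+\eta_2$ be small. The formulas hold in $\Omega_R$, up to both interfaces.

\begin{theorem}\label{thm2}
Let $d=2$. Then
\begin{equation}\label{main2}
\nabla u(x)=\frac1\pi\Re\bigg[\int_{p_0}^\infty\Big(\frac{p-p_0}{p+p_0}\Big)^{\frac B{2\sqrt{\kappa\eps}}}\frac{Z^*\,dp}{(p-ix_1)^2}\bigg]\otimes e_2+O\big((\ell+|x_1|)^{\sigma-1}\big).
\end{equation}
In particular, $|\nabla u(x)|\le C(\sqrt\eps+\eta+|x_1|)^{-1}$.
\end{theorem}

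\begin{theorem}\label{thm3}
Let $\cG$ be given by \eqref{defG}. If $d=3$, then
\begin{equation}\label{main3}
\nabla u(x)=\frac{\kappa}{2\pi|\log\ell|}\big(\cG(x')A^{-1}b^*\big)\otimes e_3+O\bigg(\frac{|\log\ell|^{-2}+(\ell+|x'|)^\sigma}{(\ell+|x'|)^2}\bigg).
\end{equation}
If $d\ge4$, then
\begin{equation}\label{main4}
\nabla u(x)=\big(\cG(x')a^*\big)\otimes e_d+O\big((\ell+|x'|)^{\sigma-2}\big).
\end{equation}
\end{theorem}

\begin{remark}
Let $\eta=0$. Then $B=0$ and $\cG=I/\delta_0$, and the leading terms in \eqref{main2} and \eqref{main3} become
\[
\frac1{\delta_0}\Big(\frac{\sqrt{\kappa\eps}}\pi A^{-1}b^*+\omega^*x_1e_2\Big)\otimes e_2,\qquad\frac{\kappa}{\pi|\log\eps|\,\delta_0}A^{-1}b^*\otimes e_3.
\]
Under the symmetry conditions of \cite{LX} one has $\psi_1^*=\psi_2^*$, and these are the leading terms found there. For $d=2$, Theorem \ref{gap} also gives $\nabla u=\delta^{-1}(a+\omega x_1e_2)\otimes e_2+O(1)$, and Propositions \ref{local} and \ref{amp} determine $a/\sqrt\eps$ and $\omega$ up to $O(\eps^{\sigma/2})$. We do not recover the exponent $(\gamma+3)/8$ stated in \cite{LX} for the symmetric case.
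\end{remark}

\begin{remark}
Formula \eqref{main2} is false in general for $\sigma>\gamma$. Take $\eta=0$, $\delta^*=x_1^2+|x_1|^{2+\gamma}$ and $Z^*\neq0$. On $|x_1|\le\sqrt\eps$, the function $\delta q$ is affine up to $O(\eps)$, while $\delta q_{Z^*}$ is at distance at least $c\,\eps^{(1+\gamma)/2}$ from all affine functions.
\end{remark}

\subsection{An example}
Let $d=3$, $Q=\kappa|x'|^2$ and $\eta_1(1-2\nu_1)=\eta_2(1-2\nu_2)$. This covers two balls of the same material and arbitrary radii. The off-diagonal blocks in \eqref{symbol} cancel in $N$, so
\[
NA(ge_3)=B(-\Delta)^{-1/2}g\,e_3,\qquad B=(\lambda+2\mu)\big(\eta_1(1-\nu_1)+\eta_2(1-\nu_2)\big).
\]
Define $\mathsf m$ by \eqref{defm} with this scalar $B$. Then $\cG e_3=ge_3$, where
\[
g(x')=\frac1\kappa\int_{p_0}^\infty\frac{\mathsf m(p)\,p\,dp}{(p^2-p_0^2)^{1/2}(p^2+|x'|^2)^{3/2}}.
\]
Indeed, $0<g\le1/\delta_0$, and $(-\Delta)^{-1/2}$ maps $p(p^2+|x'|^2)^{-3/2}$ to $(p^2+|x'|^2)^{-1/2}$. Hence
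\[
\delta_0g+B(-\Delta)^{-1/2}g=\int_{p_0}^\infty\frac{d}{dp}\bigg[\mathsf m(p)\Big(\frac{p^2-p_0^2}{p^2+|x'|^2}\Big)^{1/2}\bigg]dp=1.
\]
If $\eps=o(\eta^2)$, then $g(0)\sim\kappa^{-1}\int_0^\infty e^{-B/(\kappa p)}p^{-3}dp=\kappa/B^2$. So for $b^*=b_3^*e_3\ne0$ and $\eta\to0$, the normal stress at the origin is asymptotic to
\[
\frac{\kappa^2\,b_3^*}{2\pi B^2|\log\eta|}.
\]

\section{Proof of Proposition \ref{model} and Proposition \ref{local}}\label{s4}

\subsection{Auxiliary estimates for the traction problem}
We use the local Schauder estimates for the Dirichlet and traction problems; see \cite{ADN}. We also use the classical bounds for the Neumann matrix $\mathcal N$ of the traction problem in $D_j$ (cf.\ \cite{S}):
\begin{equation}\label{neu}
|\nabla_x^l\nabla_y^m\mathcal N(x,y)|\le C|x-y|^{2-d-l-m},\qquad l,m\in\{0,1\}.
\end{equation}
If $d=2$ and $l=m=0$, the right side is replaced by $C(1+|\log|x-y||)$. The constants do not depend on $\eps$, since $D_j$ is a translate of a fixed domain.

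\begin{lemma}\label{trac}
Let $s\in(-k,1-k)$.

(i) If $t\in X_s$, then $\|\nabla V_j[t]\|_s\le C\|t\|_s$ and $|V_j[t]|_{s+1}+\|N_jt\|_{s+1}\le C|t|_s$.

(ii) Suppose that $w\in H^1(D_j)$ satisfies
\[
\int_{D_j}(\widehat\C^je(w),e(\phi))=\int_{\partial D_j}g\cdot\phi+\int_{D_j}\big((G,\nabla\phi)+f\cdot\phi\big)\qquad(\phi\in H^1(D_j)),
\]
with $\|g\|_s+\|G\|_s+\|f\|_{L^\infty}+\|w\|_{L^1}\le M$. Then $\nabla w=\cO(M\rho^s)$ and $|w|\le CM(1+\rho^{s+1})$. The term $\|w\|_{L^1}$ can be dropped if $w\perp\Psi$.
\end{lemma}

\begin{proof}
We begin with (ii). Up to its projection onto $\Psi$, $w(x)$ equals the right side evaluated at $\phi=\mathcal N(x,\cdot)$. Together with \eqref{neu}, this gives the bound for $|w|$. Fix $x_0$ and let $r=c\rho(x_0)$. By \eqref{neu}, the mean oscillation of $w$ over $B_r(x_0)\cap D_j$ is at most
\[
CMr\bigg(\int_{\partial D_j}\frac{\rho(y)^s\,dS}{(r+|x_0-y|)^{n}}+\int_{D_j}\frac{\rho(y)^s\,dy}{(r+|x_0-y|)^{d}}+1\bigg)\le CMr^{s+1}.
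\]
Here we used $s>-n$ on $\{|y|\le4\rho(x_0)\}$ and $s<0$ on its complement. The Schauder estimate at scale $r$ now gives $\nabla w=\cO(M\rho^s)$.

The same argument with $K_j$ in place of $\mathcal N$ gives the bounds for $V_j[t]$. Finally, split $t$ into its parts inside and outside $B'_{3\rho(x')/4}(x')$. For $|x'-y'|\le\rho(x')/2$ the kernel bounds yield
\[
|N_jt(x')-N_jt(y')|\le C|t|_s\,\rho(x')^s|x'-y'|\log\frac{\rho(x')}{|x'-y'|},
\]
which implies the last assertion of (i).
\end{proof}

\subsection{Proof of Proposition \ref{model}}
The statement is invariant under the scaling $(x',\sqrt\eps,\eta_j)\mapsto(x',\sqrt\eps,\eta_j)/\ell$. We may thus assume that $\sqrt\eps+\eta_1+\eta_2=1$ and $\rho=1+|x'|$. In this proof we also allow $\eps=0$, so that the parameters range over a compact set. Fix $s'\in(s,1-k)$. Bounded sets of $X_s$ are precompact for the norm $|\cdot|_{s'}$.

\medskip\noindent{\bf Step 1. Claim:} if $\cP q=f+\delta_0g$, then
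\begin{equation}\label{fred}
\|q\|_s\le C(M+|q|_{s'}).
\end{equation}
Write $M'=M+|q|_{s'}$. On $|x'|\ge1/4$ we have $q=g+\delta_0^{-1}(f-NAq)$, and this is $\cO(M'\rho^s)$ by Lemma \ref{trac}(i), because $s'-1<s$. It remains to bound the $C^\alpha$ norm near the origin, where $\delta_0$ may vanish. We use a parametrix of the type introduced by H\"ormander \cite{Ho}, as is done for degenerate Robin problems in \cite{Ta}.

Recall that $S^m_{1,1/2}$ consists of the symbols whose derivatives $\partial_{x'}^{\mathbf i}\partial_\xi^{\mathbf j}$ are $O(\langle\xi\rangle^{m+|\mathbf i|/2-|\mathbf j|})$. The usual composition formula holds in these classes. An operator with such a symbol maps the Zygmund space $C_*^{\alpha+m}$ to $C^\alpha$, with a norm controlled by finitely many symbol seminorms; see \cite[Ch.~7, \S3 and Ch.~13, \S9]{T}.

Let $\tilde\delta=\eps+\tilde Q$, where $\tilde Q$ is smooth, equal to $Q$ on $B_2'$, positive elsewhere and constant near infinity. Let $\tilde N=\eta_1\tilde N_1+\eta_2\tilde N_2$, where $\tilde N_j(\xi)$ is smooth, Hermitian, positive definite, and equal to $N_j(\xi)$ for $|\xi|\ge1$. Put
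\[
\mathfrak p=\tilde\delta I+\tilde NA=(\tilde\delta A^{-1}+\tilde N)A,\qquad\mathfrak m=\tilde\delta+\langle\xi\rangle^{-1}.
\]
Either $\eps\ge1/4$ or $\eta\ge1/2$, so positivity gives $|\mathfrak p^{-1}|\le C/\mathfrak m$. Since $|\nabla\tilde\delta|\le C\tilde\delta^{1/2}$ and $\mathfrak m\langle\xi\rangle\ge1$,
\[
|\partial^{\mathbf i}\nabla\tilde\delta|\le C\mathfrak m^{1/2}\langle\xi\rangle^{|\mathbf i|/2},\qquad
|\partial_{x'}^{\mathbf i}\partial_\xi^{\mathbf j}\mathfrak p^{\pm1}|\le C\mathfrak m^{\pm1}\langle\xi\rangle^{|\mathbf i|/2-|\mathbf j|}.
\]
Hence, uniformly in the parameters,
\[
\mathfrak p^{-1}\in S^1_{1,1/2},\qquad\tilde\delta\mathfrak p^{-1}\in S^0_{1,1/2},\qquad\nabla_\xi\mathfrak p^{-1}\cdot\nabla\tilde\delta\in S^{-1/2}_{1,1/2}.
\]
Let $\mathcal E=\Op(\mathfrak p^{-1})$. In the expansion of $\mathcal E\circ\tilde\delta$, the terms with two or more derivatives of $\tilde\delta$ have order at most $-1$. So $\mathcal E\circ\tilde\delta=\Op(\tilde\delta\mathfrak p^{-1})+\mathcal R$, with $\mathcal R$ of order $-1/2$. Composition on the right with a Fourier multiplier is exact, and therefore $\mathcal E\Op(\mathfrak p)=I+\mathcal R$.

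On $B_2'$ we have $\Op(\mathfrak p)q=f+\tilde\delta g+(\Op(\tilde N)-N)Aq$. The kernel of $N-\Op(\tilde N)$ is smooth, and at infinity it differs from that of $N$ by a rapidly decreasing function. Thus the last term is bounded by $CM'$ in $C^2(B_2')$. Outside $B_1'$ we have $\tilde\delta\ge c$, and $\Op(\mathfrak p)q$ is bounded by $CM'$ in $C^\alpha$ by the estimate already proved there. A partition of unity gives
\[
\Op(\mathfrak p)q=f_0+\tilde\delta g_0\ \text{ in }\R^n,\qquad\|f_0\|_{C^{1,\alpha}}+\|g_0\|_{C^\alpha}\le CM'.
\]
Now $q=\mathcal Ef_0+\mathcal E(\tilde\delta g_0)-\mathcal Rq$, and $\mathcal R$ maps $L^\infty$ to $C^\alpha$ because $\alpha\le1/2$. This proves \eqref{fred}.

If $d=2$, then \eqref{fred} remains true when a constant vector is added to $f+\delta_0g$. Evaluating the equation at the origin shows that this constant is at most $CM'$.

\medskip\noindent{\bf Step 2. Proof of (i).}
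Suppose that $\cP q=0$, with $q$ continuous and $|q|\le C\rho^{s}$. If $|q|\le C\rho^{-p}$ and $1<p<n$, then $|NAq|\le C\rho^{1-p}$, and so $|q|\le C\rho^{-p-1}$. Starting from the noninteger $p=-s$, we reach $q\in L^1\cap L^\infty$ after finitely many steps. Pairing the equation with $Aq$ gives
\[
\int\delta_0\,q\cdot Aq+(2\pi)^{-n}\int\overline{A\hat q}\cdot N(\xi)A\hat q\,d\xi=0.
\]
Both terms are nonnegative, so $q=0$.

If the estimate in (i) were false, there would be parameters and solutions $q_m$ with $\|q_m\|_s=1$ and $M_m\to0$. Along a subsequence the parameters converge, and $|q_m-q|_{s'}\to0$ for some $q\in X_s$. By Lemma \ref{trac}(i), $q$ solves the limiting homogeneous equation. Hence $q=0$, which contradicts \eqref{fred}.

For $\eps>0$, the operator $\delta_0^{-1}NA$ is compact on $X_s$, again by Lemma \ref{trac}(i). The Fredholm alternative with $s=-3/2$ gives a solution of $\cP\cG=I$, and the estimate gives $\cG=\cO(\rho^{-3/2})$. Then $NA\cG=\cO(\eta\rho^{-1/2})$, and \eqref{Gest} follows from the equation.

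\medskip\noindent{\bf Step 3. The function $H$.}
Let $d=2$ and write $x=x_1$. For $\eps=0$ we use the first expression in \eqref{defm}. The matrix $A^{1/2}BA^{-1/2}$ is Hermitian, with eigenvalues in $[c\eta,C\eta]$. To study $H$ we may therefore replace $B$ by one such eigenvalue $b$.

Extend $\mathsf m$ by zero below $p_0$. It is the distribution function of a probability measure, and $(\kappa p^2-\eps)\,d\mathsf m=b\,\mathsf m\,dp$. Since $p_0+b$ is comparable to $1$ and $\mathsf m\le e^{-b/(\kappa p)}$,
\[
\mathsf m(p)\le C\min\{1,p^3\},\qquad1-\mathsf m(p)\le C\min\{1,p^{-1}\}\le Cp^{-\sigma}.
\]
The first bound gives $|H|+\rho|H'|\le C/\rho$. By dominated convergence, it also shows that $H$ depends continuously on the parameters in the supremum norm. The second bound and $\int_0^\infty(p-ix)^{-2}dp=i/x$ give the first formula in \eqref{Hest}. Integration by parts yields
\[
H(x)=\frac1\pi\int\frac{d\mathsf m(p)}{p-ix}.
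\]
Thus $\int_{-r}^rH=\frac2\pi\int\arctan(r/p)\,d\mathsf m\to1$ as $r\to\infty$, and the second formula in \eqref{Hest} follows from the first. Next,
\[
\frac d{dx}\,\frac{\eps+\kappa x^2}{p-ix}=i\kappa-i\frac{\kappa p^2-\eps}{(p-ix)^2}.
\]
Integrating against $d\mathsf m$ and returning to matrices, we get $(\delta_0H)'+iBH=i\kappa I/\pi$. The Fourier transform of $H$ is supported in $\xi\ge0$, where $i\xi N(\xi)A=iB$. Hence $(\cP H)'=i\kappa I/\pi$. Since $\cP$ is a real operator, this is the third formula in \eqref{Hest}.

\medskip\noindent{\bf Step 4. Proof of (ii).}
Subtracting $q_Z$ with $Z=-i\pi\omega e_2/\kappa$, we may assume that $\omega=0$. We first show that
\[
\mathcal K:=\{q\in X_s:\cP q\text{ is constant}\}=\{q_F:F\in\R^2\}.
\]
By Step 3, $q_F\in\mathcal K\cap L^1$ and $\int q_F=F$. If $q\in\mathcal K$, the equation gives $|q|\le C\rho^{s-1}$, so $q\in L^1\cap L^2$. Subtracting some $q_F$, we may assume that $\hat q(0)=0$. Then $\hat q$ is continuous, vanishes at $0$ and at infinity, and satisfies $\kappa\hat q''=(\eps+B/\xi)\hat q$ for $\xi>0$. After diagonalizing $B$, the maximum principle gives $\hat q=0$ for $\xi>0$. Since $q$ is real, $q=0$.

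If (ii) were false, there would be parameters and solutions $q_m$ with $\|q_m\|_s=\operatorname{dist}(q_m,\mathcal K_m)=1$ and $M_m\to0$. As in Step 2, a subsequence converges in $|\cdot|_{s'}$ to an element $q_F$ of the limiting space $\mathcal K$. Let $q_{F,m}\in\mathcal K_m$ correspond to the same $F$. Step 3 gives $|q_m-q_{F,m}|_{s'}\to0$. Then \eqref{fred} gives $\|q_m-q_{F,m}\|_s\to0$, a contradiction.\qed

\subsection{Proof of Proposition \ref{local}}
Let $M=1+\|\nabla u\|_{-k}$, with the norm taken over $\Omega$. This is finite because $\eps>0$. We prove the expansion with remainder $\cO(M\rho^{\sigma-k})$, and then show that $M\le C$.

\medskip\noindent{\bf Step 1. The traction in the gap.}
On $\partial D_j$ we have $\partial_\nu u=\cO(M\rho^{-k})$, and hence $\partial_\nu u=\cO(M\ell^{-\beta}\rho^{\beta-k})$. By Lemma \ref{trac}(ii),
\begin{equation}\label{vest}
\nabla v_j=\cO(M\ell^{-\beta}\rho^{\beta-k}),\qquad|v_j|\le CM\ell^{-\beta}(1+\rho^{\beta+1-k}).
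\end{equation}
Since $\eta\le\ell\le\rho$, \eqref{dec} shows that the traces $f_j$ of $u$ on the two faces satisfy $\nabla f_j=\cO(M\rho^{1-k})$. Also $q=\cO(M\rho^{-k})$, being a mean of $\partial_du$. Theorem \ref{gap} gives, for $|x'|<2R$,
\begin{equation}\label{law}
\nabla u=q\otimes e_d+\cO(M\rho^{\gamma-k}),\qquad\partial_\nu u|_{\partial D_j}=(-1)^jAq+\cO(M\rho^{\gamma-k}).
\end{equation}

\medskip\noindent{\bf Step 2. Replacing the inclusions by half-spaces.}
Take $\zeta\in C_c^\infty(\mathcal C_{3R})$ with $\zeta=1$ on $\mathcal C_{2R}$, and set
\[
V=V_2[\chi Aq],\qquad w(x)=v_2(x)-\zeta(x)V(x',x_d-h_2(x'))\quad\text{in }D_2.
\]
By Lemma \ref{trac}(i), $V$ obeys the bounds \eqref{vest}. The flattening map has Jacobian one and differential $I+\cO(\rho)$. Test the equation of $V$ with $\zeta\phi$, written in flattened coordinates, and subtract the result from the equation of $v_2$. We find that $w$ satisfies the identity in Lemma \ref{trac}(ii) with
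\[
g=\partial_\nu u-\frac{\chi Aq}{\sqrt{1+|\nabla h_2|^2}}=\cO(M\rho^{\gamma-k}),\quad G=\cO(M\ell^{-\beta}\rho^{1+\beta-k}),\quad|f|\le CM\ell^{-\beta}.
\]
Here the second term of $g$ is present only on the graph of $h_2$. The terms containing $\nabla\zeta$ are supported away from the origin and are included in $G$ and $f$. We apply the lemma with $s=\gamma-k$, and argue in the same way in $D_1$ with $-V_1[\chi Aq]$. On $B_R'$ this gives
\begin{equation}\label{half}
\begin{gathered}
\eta_1v_1(x',\eps+h_1)-\eta_2v_2(x',h_2)=-NA(\chi q)+E,\\
\nabla E=\cO(M\ell^{1-\beta}\rho^{\gamma-k}),\qquad|E|\le CM\ell^{1-\beta}(1+\rho^{\gamma+1-k}).
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 3. The equation for $q$.}
Let $L=a$ if $d\ge3$, and $L=\eps q(0)+\omega x_1e_2$ if $d=2$. By \eqref{dec}, \eqref{defq} and \eqref{half},
\begin{equation}\label{red}
\cP(\chi q)=L+f+\delta_0g
\end{equation}
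on $B'_R$, where
\[
f=\psi_1(x',\eps+h_1)-\psi_2(x',h_2)+E-L,\qquad g=(1-\delta/\delta_0)q.
\]
Let $s=\sigma-k$. Since $\ell^{1-\beta}\rho^\gamma\le\rho^{1+\sigma}$, we have $\nabla f=\cO(M\rho^{s+1})$ and $f=\cO(M\rho^{s+2})$. For $d=2$ the latter bound uses $f(0)=0$, which follows from \eqref{red} at the origin. The function $1-\delta/\delta_0$ is $O(|x'|^\gamma)$, and its gradient is $O(|x'|^{\gamma-1})$. It is therefore uniformly $C^\gamma$, and equal to $\cO(\rho^\gamma)$. Hence $g=\cO(M\rho^s)$.

On $|x'|\ge R/2$, Lemma \ref{trac}(i) gives $NA(\chi q)=\cO(M\ell^{1-\beta}\rho^{\beta+1-k})$, so $\delta_0^{-1}(\cP(\chi q)-L)=\cO(M\rho^s)$ there. We cut off $f$ between the radii $R/2$ and $R$, and put the rest into $g$. Then \eqref{red} holds on $\R^n$ with the same bounds. Proposition \ref{model} and \eqref{law} yield
\begin{equation}\label{pre}
\chi q-q_0=\cO(M\rho^{\sigma-k}),\qquad\nabla u=q_0\otimes e_d+\cO(M\rho^{\sigma-k})\ \text{ in }\Omega_R.
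\end{equation}

\medskip\noindent{\bf Step 4. The bound for $M$.}
Let $0<r<R$ and $\ell\le cr$. By \eqref{basic}, \eqref{dec}, \eqref{vest} and the Schauder estimate for the Dirichlet problem,
\[
\|u\|_{C^{1,\alpha}(\Omega\setminus\Omega_{r/10})}\le C_r(1+M\ell^{1-\beta}).
\]
If $d\ge3$, then $\|q_0\|_{-2}\le C$ because $|a|\le C$. If $d=2$, the balance $\int_{\partial D_2}\partial_\nu u=0$, together with \eqref{law} and \eqref{pre}, gives
\[
\Big|\int_{-r}^rq_Z\Big|\le CMr^\sigma+C_r(1+M\ell^{1-\beta}).
\]
By \eqref{Hest} and $|\Im Z|\le C$, a bound of the same form holds for $|Z|$, and hence for $\|q_0\|_{-1}$. Using \eqref{pre} in $\Omega_r$, we obtain in every dimension
\[
M\le CMr^\sigma+C_r(1+M\ell^{1-\beta}),
\]
with $C$ independent of $r$. Choosing first $r$ and then $\ell$ small gives $M\le C$, and also $|Z|\le C$.\qed

\section{The proof of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{s5}

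From now on, \eqref{vest}--\eqref{half} hold with $M\le C$.

\subsection{The touching problem}
Let $\psi=(\psi_1,\psi_2)\in\Psi^2$ be any pair. Form $\bar w$ as in Theorem \ref{gap}, with $\eps=\ell=0$ and $f_j=\psi_j(x',h_j)$. The hypotheses hold with $s=-2$, and with $s=-1$ if $\psi_1(0)=\psi_2(0)$. Extend $\bar w$ to $\Omega^*$, linearly in the data and of class $C^{1,\gamma}$ away from the origin, with values $\psi_j$ on $\partial D_j^*$ and $\varphi$ on $\partial D$.

By Theorem \ref{gap}(i) and the Lax--Milgram lemma, there is a solution $U=U[\psi,\varphi]\in\bar w+H_0^1(\Omega^*)$ of $\cL U=0$. By part (ii), for bounded data,
\begin{equation}\label{Uest}
\nabla U=q_U\otimes e_d+O(|x'|^{s+1}),\qquad q_U=\frac{\psi_1(x',h_1)-\psi_2(x',h_2)}{\delta^*}=O(|x'|^s).
\end{equation}
In particular $U$ is bounded. It is of class $C^{1,\alpha}$ away from the origin.

Let $\Psi^*=\Psi^2$ if $d\ge4$, and $\Psi^*=\{\psi:\psi_1(0)=\psi_2(0)\}$ if $d=2,3$. These are exactly the pairs with $\int\delta^*|q_U|^2dx'<\infty$, and hence exactly the pairs that occur in $\mathcal A^*$. Write $\mathfrak a(v,w)=\int_{\Omega^*}(\C^0e(v),e(w))$. Since a point has zero capacity, $u^*=U[\psi^*,\varphi]$. Minimality and Korn's inequality in $H_0^1(D)$ give
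\begin{equation}\label{EL}
\mathfrak a(u^*,V)=0,\qquad\mathfrak a(V,V)\ge c|\psi'|^2\qquad\text{for }V=U[\psi',0],\ \psi'\in\Psi^*.
\end{equation}

Let $d=2,3$ and $\psi\in\Psi^*$. If $d=3$, then $\partial_\nu U=O(|x'|^{-1})$. If $d=2$, then on $\Gamma_{1,R}$ the traction is the odd function $-\omega Ae_2/(\kappa x_1)$ plus $O(|x_1|^{\gamma-1})$, where $\omega$ is the relative rotation of the pair. In both cases
\begin{equation}\label{blin}
\int_{\partial D_1^*\setminus\Gamma_{1,r}}\partial_\nu U=b(\psi,\varphi)+O(r^\gamma)
\end{equation}
for a bounded linear map $b$. This justifies \eqref{defb}, with $b^*=b(\psi^*,\varphi)$.

\subsection{Proof of Proposition \ref{amp}}
Let $\psi_1,\psi_2$ be as in \eqref{dec}. Put $\bar a=a$ if $d=2,3$, and $\bar a=0$ if $d\ge4$. Then $\bar\psi=(\psi_1-\bar a,\psi_2)\in\Psi^*$. Let $U=U[\bar\psi,\varphi]$.

\medskip\noindent{\bf Step 1. A reciprocity identity.}
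Choose $\zeta\in C_c^\infty(D;[0,1])$ that vanishes on $\overline{D_2}\cup\mathcal C_R$ and equals $1$ near $\overline{D_1^*}\setminus\mathcal C_{2R}$. The map $\Phi(x)=x+\eps\zeta(x)e_d$ is a diffeomorphism of $D$ that fixes $D_2$. It moves the lower face of $D_1^*$ up by at most $\eps$, and the rest of $\partial D_1^*$ by exactly $\eps$. So $\Phi(D_1^*)\supset D_1$ and $\Phi(\Omega^*)\subset\Omega$.

Let $z=u\circ\Phi-U$ in $\Omega^*$. Then $z=0$ on $\partial D$, $z=\eta_2v_2$ on $\partial D_2$, and
\begin{equation}\label{zval}
z(x)=\bar a+\eta_1v_1(x+\eps e_d)+\big(u(\Phi(x))-u(x+\eps e_d)\big)+O(\eps)\quad\text{on }\partial D_1^*.
\end{equation}
The difference in parentheses is $O(\eps\rho^{-k})$. If $d=2$, then \eqref{defq} at the origin and \eqref{vest} give $|a|\le C\ell^{1-\beta}$. Therefore, on $\partial D_1^*\cup\partial D_2^*$,
\begin{equation}\label{zest}
|z|\le C\ell^{1-\beta}\quad(d=2),\qquad|z|\le|\bar a|+C(\ell/\rho)^{1-\beta}\quad(d\ge3).
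\end{equation}

Let $\psi'\in\Psi^2$ with $|\psi'|\le1$, let $V=U[\psi',0]$, and put $\Sigma_j=\partial D_j^*\setminus\Gamma_{j,\ell}$. We claim that
\begin{equation}\label{betti}
\mathrm I_1+\mathrm I_2+\mathrm I_3=O(\ell^{1-\beta}),
\end{equation}
where
\[
\mathrm I_1=\sum_j\int_{\Gamma_{j,\ell}}\partial_\nu u\cdot\psi_j',\qquad\mathrm I_2=\sum_j\int_{\Sigma_j}\partial_\nu U\cdot\psi_j',\qquad\mathrm I_3=\sum_j\int_{\Sigma_j}\partial_\nu V\cdot z.
\]
To see this, we compute the integral of $(\C^0e(u\circ\Phi),e(V))$ over $\Omega^*\setminus\Omega_\ell$ in two ways. The lateral boundary $|x'|=\ell$ has area $O(\ell^d)$. On it we have $|\nabla u|+|\nabla U|\le C\ell^{-k}$, $|V|\le C$ and $|\nabla V|\le C\ell^{-2}$. Also $z$ is $O(\ell^{1-\beta})$ there if $d=2$, and $O(1)$ if $d\ge3$. So all lateral terms below are $O(\ell^{1-\beta})$.

First write $u\circ\Phi=U+z$ and use $\cL U=\cL V=0$. This gives $-\mathrm I_2-\mathrm I_3$, up to lateral terms. Next change variables by $\Phi$, at a cost of $O(\eps)$, and use $\cL u=0$. This gives $-\sum_j\int_{\Phi(\Sigma_j)}\partial_\nu u\cdot\psi_j'+O(\eps)$, up to lateral terms. By \eqref{basic} and the divergence theorem in $\Phi(D_1^*)\setminus D_1$, the integral of $\partial_\nu u\cdot\psi_j'$ over all of $\Phi(\partial D_j^*)$ vanishes. The last expression is thus $\mathrm I_1+O(\eps)$, which proves \eqref{betti}.

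\medskip\noindent{\bf Step 2. Claim:}
\begin{equation}\label{conv}
|\bar\psi-\psi^*|\le C(\ell^\sigma+|\bar a|).
\end{equation}
Take $\psi'\in\Psi^*$. If $d\ge4$, then $\mathrm I_1=O(\ell^{n-2})$. If $d=2,3$, the leading terms on the two faces cancel by \eqref{law}, because $\psi_1'(0)=\psi_2'(0)$, and so $\mathrm I_1=O(\ell^\gamma)$. Integration by parts and \eqref{Uest} give $\mathrm I_2=-\mathfrak a(U,V)+O(\ell)$. Moreover $|\nabla V|\le C|x|^{-1}$ if $d=2,3$, and $|\nabla V|\le C|x|^{-2}$ if $d\ge4$. Hence \eqref{zest} gives $|\mathrm I_3|\le C(|\bar a|+\ell^{1-\beta}|\log\ell|)$.

Since $1-\beta>\sigma$, we conclude by linearity that $|\mathfrak a(U,V)|\le C(\ell^\sigma+|\bar a|)|\psi'|$ for all $\psi'\in\Psi^*$. Take $\psi'=\bar\psi-\psi^*$, so that $V=U-u^*$. Then \eqref{EL} gives \eqref{conv}.

This proves the proposition for $d\ge4$. For $d=2$ it gives $\omega=\omega^*+O(\ell^\sigma)$, that is, $\Im Z=\Im Z^*+O(\ell^\sigma)$.

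\medskip\noindent{\bf Step 3. The force across the gap.}
Let $d=2,3$, and take $\psi'=(e_m,0)$ with $1\le m\le d$. By \eqref{law}, \eqref{blin} and \eqref{conv},
\[
\mathrm I_1=-e_m\cdot\int_{B'_\ell}Aq+O(\ell^\gamma),\qquad\mathrm I_2=e_m\cdot b^*+O(\ell^\sigma+|a|).
\]
By \eqref{Uest}, $\partial_\nu V\,dS=\big((-1)^jAe_m/\delta^*+O(|x'|^{\gamma-2})\big)dx'$ on $\Gamma_{j,R}$. By \eqref{zest}, the error term here and the rest of $\Sigma_j$ contribute $O(\ell^\sigma+|a|)$ to $\mathrm I_3$. With $[z]=z(x',h_1)-z(x',h_2)$, identity \eqref{betti} becomes
\begin{equation}\label{force}
\int_{B'_\ell}q+\int_{B'_R\setminus B'_\ell}\frac{[z]}{\delta^*}=A^{-1}b^*+O(\ell^\sigma+|a|).
\end{equation}

\medskip\noindent{\bf Case 1. $d=3$.}
Let $\tau=|a|+\ell^\sigma$. Proposition \ref{local} and \eqref{Gest} give $\nabla u=\cO(\tau\ell^{-\sigma}\rho^{\sigma-2})$ in $\Omega$. Lemma \ref{trac}(ii) then gives $\eta_j|v_j|\le C\tau(\ell/\rho)^{1-\sigma}$. So the first integral in \eqref{force} is $O(\tau)$, and \eqref{zval} gives $[z]=a+O(\tau(\ell/\rho)^{1-\sigma})$. In polar coordinates,
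\[
\int_{B'_R\setminus B'_\ell}\frac{dx'}{\delta^*}=\frac{2\pi}\kappa|\log\ell|+O(1).
\]
Hence $\frac{2\pi}\kappa|\log\ell|\,a=A^{-1}b^*+O(|a|+\ell^\sigma)$. This gives first $|a|\le C/|\log\ell|$, and then the assertion.

\medskip\noindent{\bf Case 2. $d=2$.}
Write $x=x_1$, and for $|x|<R$ consider
\[
J=(\delta q-\delta^*q_U)-(\delta_0q_Z-\omega xe_2).
\]
By \eqref{half}, the first bracket equals $-NA(\chi q)+E$ plus a constant. By \eqref{Hest}, the second equals $-NAq_Z$ plus a constant. Proposition \ref{local} and Lemma \ref{trac}(i) give
\[
J'=E'-\big(NA(\chi q-q_Z)\big)'=O(\ell^{1-\beta}\rho^{\gamma-1}),\qquad J(0)=\eps(q-q_Z)(0)=O(\ell^{1+\sigma}).
\]
So $J=O(\ell^{1-\beta}\rho^\gamma)$. Also $u(x,\eps+h_1)-u(x,h_1)=\eps q_Z+O(\eps\rho^{\sigma-1})$, and therefore
\[
[z]=\kappa x^2q_Z-\omega xe_2+O(\ell^{1-\beta}\rho^\gamma).
\]
Using \eqref{zest} and $\delta^*=\kappa x^2(1+O(|x|^\gamma))$, we obtain
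\[
\frac{[z]}{\delta^*}=q_Z-\frac{\omega e_2}{\kappa x}+O(\ell^{1-\beta}|x|^{\gamma-2}),\qquad\ell<|x|<R.
\]
The odd term integrates to zero, and the error integrates to $O(\ell^\sigma)$. Moreover $\int_{-\ell}^\ell(q-q_Z)=O(\ell^\sigma)$. Thus \eqref{force} reads $\int_{-R}^Rq_Z=A^{-1}b^*+O(\ell^\sigma)$, and \eqref{Hest} gives $\Re Z=A^{-1}b^*+O(\ell^\sigma)$.\qed

\subsection{Completion of the proofs}
Insert Proposition \ref{amp} into Proposition \ref{local}. Since $|H|\le C\rho^{-1}$ and $|\cG|\le C\rho^{-2}$, the errors in the coefficients contribute $O(\ell^\sigma\rho^{-k})=O(\rho^{\sigma-k})$ if $d\ne3$, and $O(|\log\ell|^{-2}\rho^{-2})$ if $d=3$. This proves \eqref{main2}, \eqref{main3} and \eqref{main4}.\qed

\section{Application: optimal rates and the validity of the rigid model}\label{s6}

Let $u_\infty$ be the solution with $\eta_1=\eta_2=0$ and the same $\eps$ and $\varphi$. Recall the rate $\varrho_d$ from \eqref{rate}.

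\begin{theorem}
(i) We always have $\|\nabla u\|_{L^\infty(\Omega)}\le C\varrho_d(\ell)$.

(ii) The blow-up factor vanishes only for $\varphi$ in a proper closed subspace of $C^{1,\gamma}(\partial D;\R^d)$.

(iii) Fix $\varphi$ with nonzero blow-up factor. Then $\|e(u)\|_{L^\infty(\Omega_R)}\ge c_\varphi\varrho_d(\ell)$ for small $\ell$. Moreover, along any sequence with $\ell\to0$,
\[
\frac{\|\nabla u-\nabla u_\infty\|_{L^\infty(\Omega)}}{\|\nabla u_\infty\|_{L^\infty(\Omega)}}\to0\quad\text{if and only if}\quad\frac{\eta}{\sqrt\eps}\to0.
\]
\end{theorem}

\begin{proof}
Part (i) follows from Theorems \ref{thm2} and \ref{thm3}, since $\nabla u$ is bounded outside $\Omega_R$.

(ii) If $d\ne3$, let $\Lambda(\psi)$ be the relative rotation ($d=2$) or the first component of $\psi_1(0)-\psi_2(0)$ ($d\ge4$). Choose $V=U[\psi',0]$, with $\psi'\in\Psi^*$, so that $\mathfrak a(U[\psi,0],V)=\Lambda(\psi)$ on $\Psi^*$. If $d=3$, choose instead $\psi'\in(e_1,0)+\Psi^*$ so that $\mathfrak a(U[\psi,0],V)=0$ on $\Psi^*$; these integrals converge by \eqref{Uest}. In both cases $\psi'\neq0$.

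For $d=3$, integration by parts gives $b^*\cdot e_1=-\mathfrak a(u^*,U[(e_1,0),0])$. Now use $u^*=U[\psi^*,0]+U[0,\varphi]$ and \eqref{EL}. We find that $\Lambda(\psi^*)$, respectively $b^*\cdot e_1$, equals
\[
-\mathfrak a(U[0,\varphi],V)=-\int_{\partial D}\partial_\nu V\cdot\varphi,
\]
with the outer normal of $D$. If this vanished for all $\varphi$, the extension of $V$ by zero would solve the Lam\'e system across $\partial D$. By analyticity $V$ would vanish in the connected set $\Omega^*$, contradicting $\psi'\ne0$.

(iii) The remainders in Theorems \ref{thm2} and \ref{thm3} are $o(\varrho_d(\ell))$, and the symmetric part of $q\otimes e_d$ has norm at least $|q|/\sqrt2$. Let $K$ be a large constant. If $d\ge3$, then \eqref{Gest} gives $|\delta_0\cG-I|\le1/2$ at $|x'|=K\ell$. If $d=2$, then \eqref{Hest} with $x_1=r=K\ell$ gives $|Z^*|\le CK\ell\sup_{|x_1|\le K\ell}|q_{Z^*}|$. The lower bound follows. In particular, $\|\nabla u_\infty\|_{L^\infty}$ is comparable to $\varrho_d(\sqrt\eps)$.

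For the equivalence we may assume that $(\sqrt\eps,\eta_1,\eta_2)/\ell$ converges. Let $\vartheta=\lim\sqrt\eps/\ell$. If $\vartheta=0$, then $\varrho_d(\ell)=o(\varrho_d(\sqrt\eps))$, and the quotient tends to $1$. If $\vartheta>0$, then $\log\ell\sim\log\sqrt\eps$, and we only need to compare the rescaled profiles. For $\vartheta=1$ their difference tends to zero uniformly, by \eqref{Gest} or by dominated convergence in \eqref{defH}.

Finally let $0<\vartheta<1$, and suppose that the quotient tends to zero. Then both rescaled profiles converge uniformly to the same $q_\infty\not\equiv0$, and both are $O((1+|x'|)^{-k})$. Subtracting their equations and passing to the limit gives $\nabla(NAq_\infty)=0$, where the limiting symbol $N(\xi)$ is invertible for $\xi\ne0$. Thus $\hat q_\infty$ is supported at the origin. Since $q_\infty$ decays, it is zero, a contradiction.
\end{proof}

\section{Appendix: the proof of Theorem \ref{gap}}

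We follow the scheme of \cite{LLBY,BLL1}: subtract an interpolant, localize the energy, and rescale. A weight takes the place of the iteration used there. The additional point is the H\"older bound, which is needed even where $\delta\ll\rho^2$.

We have $\delta\le C\rho^2$ and $|\nabla\delta|\le C|x'|$. The \emph{cell} at $z'$ is the part of the gap with $|x'-z'|<\delta(z')$. After dilation by $1/\delta(z')$, it has height comparable to $1$ and uniformly $C^2$ faces. Put
\[
\bar u=\frac{x_d-h_2}\delta,\qquad\Theta=M\rho^{s+1-2\alpha},\qquad\Lambda=\delta^{1+2\alpha}\Theta^2=M^2\Big(\frac\delta{\rho^2}\Big)^{1+2\alpha}\rho^{2s+4},
\]
where $\rho=\rho(x')$. Since $\sqrt\eps\le\ell$ and $\alpha\le1/2$, the function $\Lambda$ is comparable to a nondecreasing function of $|x'|$, and $\Lambda/\delta^2$ to a nonincreasing one. Hence
\begin{equation}\label{Lam}
cM^2\delta^2\le\Lambda\le CM^2,\qquad\Lambda(x')\le C\Lambda(z')\Big(1+\frac{|x'-z'|}{\delta(z')}\Big)^2.
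\end{equation}

\medskip\noindent{\bf Step 1. The interpolant.}
Let $Y=\delta\nabla q=\nabla(f_1-f_2)-q\otimes\nabla\delta$. Then $Y=\cO(M\rho^{s+1})$, and
\begin{equation}\label{gradw}
\nabla\bar w=q\otimes e_d+(\nabla f_2-q\otimes\nabla h_2)+\bar uY.
\end{equation}
Fix $|z'|\le7R/2$ and a unit vector $\theta\in\R^n$, and let $r=c\,\delta(z')/\rho(z')$. On the segment from $z'$ to $z'+r\theta$, both $\delta$ and $\rho$ are comparable to their values at $z'$. We have
\[
q(z'+r\theta)-q(z')=\int_0^r\frac{Y(z'+t\theta)\theta}{\delta(z'+t\theta)}\,dt,\qquad\int_0^r\frac{dt}{\delta(z'+t\theta)}\ge\frac c{\rho(z')}.
\]
Freezing $Y$ at $z'$ and using the H\"older seminorms on the segment, we get
\[
|Y(z')|\le Cr^\alpha\big(\rho[q]_\alpha+[Y]_\alpha\big)\le C\delta^\alpha\Theta.
\]
Thus $|\nabla q|\le C\delta^{\alpha-1}\Theta$. Since $|\nabla\bar u|\le C/\delta$, on each cell with $|z'|\le3R$ we obtain
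\begin{equation}\label{cell}
\delta^{-\alpha}|\bar uY|+[\bar uY]_\alpha+[\nabla\bar w]_\alpha\le C\Theta.
\end{equation}

\medskip\noindent{\bf Step 2. Proof of (i).}
Take a partition of unity $\chi_m(x')$ subordinate to cells, with bounded overlap and $|\nabla\chi_m|\le C/\delta$. Let $\phi\in C_c^\infty(\Omega_{3R})$. In $\int(\C^0\nabla\bar w,\nabla(\chi_m\phi))$ we may subtract any constant matrix from $\nabla\bar w$. By \eqref{cell} and Poincar\'e's inequality in $x_d$,
\begin{equation}\label{dual}
|\langle\cL\bar w,\phi\rangle|\le C\int\delta^\alpha\Theta\Big(|\nabla\phi|+\frac{|\phi|}\delta\Big)\le C\int\delta^\alpha\Theta|\nabla\phi|.
\end{equation}
Since $\int\delta^{2\alpha}\Theta^2dx=\int\Lambda\,dx'\le CM^2$, this proves (i). By density, \eqref{dual} holds for $\phi\in H_0^1(\Omega_{3R})$.

\medskip\noindent{\bf Step 3. The local energy.}
Let $W=w-\bar w$, and fix $|z'|\le2R$ with $\delta(z')>0$. Take $\zeta\in C_c^\infty(B'_{3R};[0,1])$ equal to $1$ on $B'_{5R/2}$, and set
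\[
\varpi(x')=\Big(1+\frac{R|x'-z'|}{\delta(z')}\Big)^{-d-1},\qquad\phi=\zeta\varpi.
\]
We have $\delta(x')\le\delta(z')+C_0R|x'-z'|$, and therefore $\delta|\nabla\varpi|\le C_1R\varpi$, with $C_0,C_1$ independent of $R$. By the equation for $W$,
\[
\int(\C^0\nabla(\phi W),\nabla(\phi W))=\langle\cL\bar w,\phi^2W\rangle+\int(\C^0(W\otimes\nabla\phi),W\otimes\nabla\phi).
\]
By Korn's first inequality, the left side controls $\int|\nabla(\phi W)|^2$, which is at least $\int|\phi W|^2/\delta^2$. For small $R$ we can thus absorb the terms with $\nabla\varpi$. Using \eqref{dual}, we get
\[
\int\frac{|\phi W|^2}{\delta^2}\le C\int_{B'_{3R}}\varpi^2\Lambda\,dx'+C\int\varpi^2|\nabla\zeta|^2|W|^2\le C\delta(z')^n\Lambda(z').
\]
In the last step we used \eqref{Lam}, and the bound $CM^2\delta(z')^{2d+2}$ for the second integral.

\medskip\noindent{\bf Step 4. Scaling and H\"older estimates.}
By Step 3, the $L^2$ norm of $W$ on the cell at $z'$ is at most $C\delta^{d/2+1+\alpha}\Theta$. The rescaled Schauder estimate for $\cL W=-\nabla\cdot(\C^0\nabla\bar w)$, together with \eqref{cell}, shows that $T=\bar uY+\nabla W$ satisfies
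\[
|T|\le C\delta^\alpha\Theta\le CM\rho^{s+1},\qquad[T]_\alpha\le C\Theta\qquad\text{for }|x'-z'|<\delta(z')/2.
\]
If $x,y\in\Omega_{2R}$ satisfy $|x-y|\le\rho(x)/2$ and $|x'-y'|\ge\delta(x')/2$, then $\delta(x')+\delta(y')\le C|x-y|$. The first bound then gives $|T(x)-T(y)|\le C\Theta|x-y|^\alpha$. Hence $T=\cO(M\rho^{s+1-\alpha})$.

By \eqref{gradw}, $\nabla w-q\otimes e_d=T+\cO(M\rho^{s+1})$. Since $1-\alpha\ge\gamma$, this proves (ii).\qed

\end{document}
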